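# Triangle-free plane graphs with a precolored 9-cycle: a short proof and a missing case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi, Ekstein, Holub and Lidický characterized the triangle-free plane graphs that are critical for extending 3-colorings of an outer 9-cycle. Their proof is a long computer-assisted case analysis. We give a short proof by hand. Each of the two hard cases comes down to one cut inequality that is forced to hold with equality. We also show that their statement omits a case, and we prove the corrected theorem.

## 1. Introduction

Throughout, $G$ is a connected, simple, triangle-free plane graph whose outer face is bounded by a cycle $C$. A *coloring* is a proper coloring with colors in $\mathbb Z_3$. The graph $G$ is *critical* if $G\ne C$ and, for every proper subgraph $H\supseteq C$, some coloring of $C$ extends to $H$ but not to $G$. An inner face is *big* if its length is at least 5, and $S(G)$ is the multiset of lengths of the big faces.

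**Previous results.** Critical graphs were characterized for $|C|=6$ by Gimbel and Thomassen [5], for $|C|=7$ by Aksenov, Borodin and Glebov [1], and for $|C|=8$ by Dvořák and Lidický [4]. The case $|C|=9$ is Theorem 6 of Choi, Ekstein, Holub and Lidický [2], and I know of no other proof of it.

Their proof represents each obstruction to a coloring by a path across $C$, and examines the ways in which two or three such paths can cross. It needs a computer enumeration of crossing patterns, and the integer solutions of more than twenty systems of inequalities.

**The theorem.** We need two definitions. A 7-cycle is *maximal* if its inside is not contained in the inside of another 7-cycle.

Let $f,g$ be two big faces inside a cycle $D$. A *wedge on $D$ between $f$ and $g$* is a cycle that has only 4-faces inside and is the concatenation of three paths of positive length: a *base* on $D$, a *side* on $f$, and a *side* on $g$.

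**Theorem 1.** *Let $|C|=9$. Then $G$ is critical if and only if*

$(*)$ *every non-facial cycle of length at most 8 forms, with everything drawn inside it, a critical graph,*

*and one of the following holds.*

- **(a)** *$S(G)=\{5\}$ and the 5-face meets $C$ in a path of length at least two.*
- **(a′)** *$S(G)=\{5\}$ and two distinct maximal 7-cycles each contain at least three edges of $C$.*
- **(b)** *$S(G)=\{7\}$.*
- **(c)** *$S(G)=\{5,6\}$, and the 5-face and the 6-face meet $C$ in paths of length at least two and at least one, respectively.*
- **(d)** *$S(G)=\{5,6\}$ and there is a wedge on $C$ between the 5-face $f$ and the 6-face $g$ of the following shape. For some $y\in\{1,2\}$, its base, $f$-side and $g$-side have lengths $(3,y+1,y)$, or they have lengths $(2,y,y)$ and $f$ has an edge on $C$.*
- **(e)** *$S(G)=\{5,5,5\}$ and the 5-faces $f_1,f_2,f_3$ lie inside a 9-cycle $D$, possibly $C$ itself, whose edges can be labelled in cyclic order by one of the words*
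$$11{\bullet}22{\bullet}33{\bullet},\qquad 1122{\bullet}33{\bullet}{\bullet},\qquad 112{\bullet}233{\bullet}{\bullet},\qquad 112233{\bullet}{\bullet}{\bullet},\qquad 1{\bullet}12{\bullet}23{\bullet}3$$
*so that:*
  - **(e1)** *every edge labelled $\bullet$ lies on $C$, and the middle edge of a subword $i{\bullet}i$ lies on $f_i$;*
  - **(e2)** *every edge labelled $i$ lies on $f_i$ or in the base of a wedge on $D$ between $f_i$ and some $f_j$. Such a base consists of $a\ge1$ edges labelled $i$ followed by $b\ge1$ edges labelled $j$, starting from the $f_i$-side. The sides on $f_i$ and $f_j$ have lengths $a+1$ and $b+1$.*
- **(f)** *$C$ has a chord.*

Conditions $(*)$, (a), (b), (c) and (f) are as in [2]. There, cases (d) and (e) are specified by drawings. Here they are stated in words, and Section 7 unfolds them into an explicit list of pictures. Case (a′) is absent from [2], and the statement is false without it.

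**Example.** Let $C=c_0\dots c_8$. Add a vertex $x$ adjacent to $c_0,c_2,c_4$. Add an edge $yz$, with $y$ adjacent to $c_4,c_6$ and $z$ adjacent to $c_7,c_0$. This plane graph is triangle-free, and $C$ has no chord. The only big face is $c_0xc_4yz$, which has no edge on $C$. So none of the cases in [2] applies.

Yet the graph is critical. The coloring $(0,1,2,0,1,0,1,0,1)$ of $(c_0,\dots,c_8)$ does not extend, but it does once any edge at $x$ is deleted. The coloring $(2,1,0,1,0,1,2,0,1)$ does not extend, but it does once any edge at $y$ or $z$ is deleted. The gap is in [2, §3.3], where the cut found for one non-extendable coloring is reused for another.

**What is new.** Apart from (a′), the contribution is the proof. We treat obstructions as sets of faces instead of paths. Standard cut inequalities then replace the whole analysis of crossings, and no computer is needed.

We use no result of [2]. The only coloring theorems we quote are Grötzsch's theorem [6], that triangle-free planar graphs are 3-colorable, and the following bound. For a set $A$ of inner faces, define its *excess* $\operatorname{ex}(A)=\sum_{f\in A}(|f|-4)$. Let $\operatorname{ex}(G)$ be the excess of the set of all inner faces.

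**Theorem 2** (Dvořák, Král' and Thomas [3]; see also [4, §3]). *If $G$ is critical and $|C|\le9$, then $\operatorname{ex}(G)\le|C|-6$.*

This is also the starting point of [2, §3], where it is quoted as a list of the possible multisets $S(G)$. It says nothing about the positions of the big faces, which are the subject of Theorem 1.

## 2. Tools

A critical graph is 2-connected, since by Grötzsch's theorem any coloring of the block containing $C$ extends to the other blocks.

A critical graph also satisfies $(*)$. Indeed, delete something inside a cycle $K$, and take a coloring of the remaining graph whose restriction to $C$ does not extend to $G$. Its restriction to $K$ cannot extend to the original inside of $K$.

So from now on we assume that $|C|=9$ and that $(*)$ holds. By Theorem 2, if $A$ is the set of faces inside a cycle $K$ of length at most 8, then
$$|K|=\operatorname{ex}(A)+4\ \text{ if $K$ bounds an inner face},\qquad |K|\ge\operatorname{ex}(A)+6\ \text{ otherwise}.\tag{1}$$

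A chord splits $C$ into two cycles of total length 11. So (f) implies $\operatorname{ex}(G)\le3$, with equality only if both cycles bound faces, and then (b) or (c) holds. Thus (f) needs separate attention only when $S(G)=\{5\}$, and it never occurs when $S(G)=\{5,5,5\}$.

In both directions of Theorem 1 we may now assume $\operatorname{ex}(G)\le3$. By parity, $S(G)$ is $\{5\}$, $\{7\}$, $\{5,6\}$ or $\{5,5,5\}$. It also follows that (1) holds for all cycles. Every inner face lies inside a cycle of length at most 7, so by $(*)$ it is bounded by a cycle. Hence $G$ is 2-connected.

### Perimeter

Let $F$ be the set of inner faces. For $A\subseteq F$, let $\partial A$ be the set of edges that have a face of $A$ on exactly one side, and let $p(A)=|\partial A|$. Note that $p(A)\equiv\operatorname{ex}(A)\pmod 2$. Adjacency and connectedness of faces refer to the dual graph. We write $A+f$ for $A\cup\{f\}$.

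**Lemma 3.** *Let $\emptyset\ne A\subseteq F$. Then $p(A)\ge\operatorname{ex}(A)+4$. If $|A|\ge2$, then $p(A)\ge\operatorname{ex}(A)+6$. If $p(A)<\operatorname{ex}(A)+8$, then $A$ is the inside of a cycle.*

*Proof.* The set $\partial A$ is an edge-disjoint union of cycles, and $A$ consists of the faces inside an odd number of them. If there are at least two cycles, summing (1) gives $p(A)\ge\operatorname{ex}(A)+8$. If there is one, apply (1) to it. ∎

### Layouts and obstacles

Following Tutte [9], given a coloring $\varphi$, assign to each directed edge $uv$ the *sign* $\pm1$ congruent to $\varphi(v)-\varphi(u)$ modulo 3. The *charge* of a cycle, or of an inner face, is the sum of its clockwise signs. It is divisible by 3 and has the parity of the length. So a 4-face has charge 0, a 5-face or 7-face has charge $\pm3$, and a 6-face has charge $0$ or $\pm6$. The charge of a cycle is the total charge of the faces inside it.

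Given a coloring of $C$, call its edges of clockwise sign $-1$ *marked*, and let $M$ be the set of these edges. All other edges of $G$ are *unmarked*. A marked edge has clockwise sign $-1$ on every cycle containing it.

The charge of $C$ is $9-2|M|$. After negating all colors if necessary, $M$ is therefore empty or a triple. Conversely, every such $M$ comes from a coloring of $C$, unique up to adding a constant. Call $M$ *bad* if that coloring does not extend to $G$.

For $A\subseteq F$ put
$$m(A)=|M\cap\partial A|,\qquad w(A)=p(A)-2m(A).$$
A *layout* is a function $q:F\to3\mathbb Z$ that vanishes on 4-faces and satisfies $q(f)\equiv|f|\pmod2$ and $q(F)=9-2|M|$. Here $q(A)=\sum_{f\in A}q(f)$. An *obstacle* for $q$ is a set $A\subseteq F$ with $w(A)<q(A)$. By parity, this means $w(A)\le q(A)-2$.

The next lemma is the flow criterion of [4], in the form of Hakimi's orientation theorem [7].

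**Lemma 4.** *The charges of an extension form a layout with no obstacle. If $M$ is bad, then every layout has an obstacle.*

*Proof.* In an extension, the total charge of $A$ is a sum of $p(A)$ signs, at least $m(A)$ of which are negative. So it is at most $w(A)$.

Now let $q$ be a layout with no obstacle, and put $r(f)=(w(\{f\})-q(f))/2$, a nonnegative integer. If $i(A)$ edges have faces of $A$ on both sides, then
$$\sum_{f\in A}r(f)=i(A)+\tfrac12\bigl(w(A)-q(A)\bigr)\ge i(A),$$
with equality for $A=F$. By Hall's theorem, we can assign each edge not on $C$ to an incident face so that each $f$ receives exactly $r(f)$ edges.

Give each such edge clockwise sign $-1$ on the face that receives it, and hence $+1$ on its other face. The signs around $f$ then sum to $q(f)\equiv0\pmod3$. So the signs are the differences of a coloring of $G$ that extends the given coloring of $C$. ∎

**Lemma 5.** *The empty set is bad if and only if $G$ has only one big face.*

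*Proof.* A single 5-face or 7-face cannot have charge 9. If there are several big faces, take the layout $q(f)=3(|f|-4)$. Lemma 3 gives $p(A)\ge3\operatorname{ex}(A)$ for every $A$, so there is no obstacle. ∎

The next reduction follows an idea used in [4] and [2].

**Lemma 6.** *If $\operatorname{ex}(G)=3$, then $G$ is critical if and only if some $M$ is bad. If $S(G)=\{5\}$ and $G$ is not critical, then deleting everything inside some 7-cycle leaves a critical graph with the same bad sets.*

*Proof.* A critical graph has a bad set. So does a graph with $S(G)=\{5\}$, by Lemma 5. Suppose that $G$ has a bad set but is not critical. Let $H\supseteq C$ be a minimal subgraph with the same bad sets. Then $H$ is critical and $H\ne G$.

By (1), a face of $H$ that is not a face of $G$ has excess at least 2 more than the faces of $G$ inside it have in total. Since $\operatorname{ex}(H)\le3$, there is exactly one such face, $\operatorname{ex}(H)=3$ and $\operatorname{ex}(G)=1$. Lemma 5, applied to $G$ and then to $H$, gives $S(H)=\{7\}$. By (1), the exceptional face is not a 4-face, so it is the 7-face. ∎

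## 3. One big face

If $S(G)=\{7\}$, then $G$ is critical by Lemmas 5 and 6. This settles (b).

**Lemma 7.** *Suppose that $G$ has only one big face $f$. A triple is bad if and only if it lies on a 4-face, or lies on a 7-cycle, or has at least two edges on a 5-face.*

*Proof.* In an extension, $f$ has charge 3. So every odd cycle has charge 3 and every even cycle has charge 0. Cycles of length 4, 7 and 5 then have exactly two, two and one negative edges, respectively. Hence the listed triples are bad. This direction does not use $(*)$.

Conversely, let $A$ be an obstacle for the layout with $q(f)=3$. If $f\notin A$, then $p(A)\le2m(A)-2$, so $p(A)=4$ and $m(A)=3$. If $f\in A$, then $p(A)$ is odd and at most $2m(A)+1$. So either $p(A)=7$ and $m(A)=3$, or $p(A)=5$ and $m(A)\ge2$. Now apply Lemma 3. ∎

**Proposition 8.** *If $S(G)=\{5\}$, then $G$ is critical if and only if (a), (a′) or (f) holds.*

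*Proof.* Let $f$ be the 5-face.

*Necessity.* Suppose that none of the three conditions holds. If $f\cap C$ is disconnected, then, as $C$ has no chord, at least four edges of $f$ are off $C$. So in any case $f$ has at most one edge on $C$. Also, no 4-face has three edges on $C$.

By Lemma 7, every bad triple lies on a 7-cycle, and hence on a maximal one. Since (a′) fails, all bad triples lie on a single 7-cycle $K$. (If there are none, let $K$ bound $f$ together with an adjacent 4-face.) Delete everything inside $K$. The empty set and all triples on $K$ remain bad, so $G$ is not critical.

*Sufficiency.* Suppose that $G$ is not critical. Let $H$ be the graph given by Lemma 6, and let $K$ bound its 7-face. By (1), $K$ is the only 7-cycle of $H$.

No 4-face of $H$ has three edges on $C$. Otherwise its fourth edge and the rest of $C$ would form $K$, so $H=C\cup K$. By $(*)$, some coloring of $K$ does not extend to the inside of $K$ in $G$. It does extend to $H$, which contradicts the choice of $H$.

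Lemma 7 applied to $H$ now shows that **every bad triple lies on $K$**.

If $f$ has two edges on $C$, then by Lemma 7 every edge of $C$ is in a bad triple. The same is true if a chord splits $C$ into a 4-cycle and a 7-cycle. Both are impossible, since $K$ has only seven edges. Any other chord would put four edges of $f$ on $C$. So (a) and (f) fail, and $f$ has at most one edge on $C$.

Finally, let $L$ be a maximal 7-cycle with three edges on $C$. These form a bad triple, so they lie on $K$, and they do not all lie on $f$. Hence the insides $A$ of $K$ and $B$ of $L$ share $f$ and another face. Submodularity of cuts and Lemma 3 give
$$p(A\cup B)\le p(A)+p(B)-p(A\cap B)\le7+7-7.$$
So $A\cup B$ is the inside of a 7-cycle. This cycle lies in $H$, so it is $K$. By maximality it is also $L$. Thus $L$ is unique, and (a′) fails. ∎

## 4. Cuts and wedges

From now on $S(G)$ is $\{5,6\}$ or $\{5,5,5\}$. By Lemmas 5 and 6, **$G$ is critical if and only if some triple is bad**. Fix a triple $M$.

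**Lemma 9.** *Every obstacle $A$ for a layout $q$ has $q(A)>0$ and omits a big face.*

*Proof.* If $q(A)\le0$, then $p(A)\le2m(A)-2$, so $A$ is a 4-face with three marked edges. Then $p(F\setminus A)=7$, contrary to Lemma 3. If $A$ contains all big faces, then $w(A)\ge9-6=q(A)$. ∎

Let $G^*$ be the dual graph with its outer vertex split in two: a vertex $t$ takes the three marked edges, and a vertex $s$ takes the other six edges of $C$. Let $d(X)$ be the number of edges of $G^*$ leaving a vertex set $X$. For $A\subseteq F$,
$$d(A)=p(A),\qquad d(A+t)=w(A)+3.$$

Write $e(X,Y)$ for the number of edges between $X$ and $Y$. The standard identity
$$d(X)+d(Y)=d(X\setminus Y)+d(Y\setminus X)+2e\bigl(X\cap Y,\overline{X\cup Y}\bigr)$$
has two consequences. Taking $X=A+t$ and $Y=B+t$ gives
$$p(A\setminus B)+p(B\setminus A)\le w(A)+w(B)+6,\tag{2}$$
with equality only if all neighbors of $A\cap B$ in $G^*$ lie in $(A\cup B)+t$. Taking $X=A+t$ and $Y=B\subseteq A$ gives
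$$w(A\setminus B)=w(A)+p(B)-2\,\bigl|(\partial A\cap\partial B)\setminus M\bigr|.\tag{3}$$

We also use two standard facts about plane graphs. Here the outer face counts as a face, and complements are taken among all faces.

- **(T1)** The faces on either side of a cycle form a connected set. Conversely, if a nonempty set $A\subseteq F$ and its complement are both connected, then $\partial A$ is a cycle.
- **(T2)** If the faces on one side of a cycle are partitioned into two connected sets, then the edges of the cycle incident with either set are consecutive. Otherwise two disjoint curves in a disc would join alternating pairs of boundary points.

**Lemma 10.** *Let $U$ be the inside of a cycle $D$, and let $f,g\in U$ be big faces. Let $R\subseteq U$ be a connected set of 4-faces such that $\partial R$ consists of edges of $D$, $f$ and $g$, with at least one of each. Suppose that $U\setminus R$ and the complements of $R+f$ and $R+g$ are connected. Then $\partial R$ is a wedge on $D$ between $f$ and $g$.*

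*Proof.* The two complements share the outer face, so their union, the complement of $R$, is connected. By (T1), $\partial R$ is a cycle. Its outside splits into two connected sets in three ways: $f$ and the rest, $g$ and the rest, and $U\setminus R$ and the outside of $D$. By (T2), each of the three kinds of edges forms a path. ∎

## 5. A 5-face and a 6-face

**Proposition 11.** *If $S(G)=\{5,6\}$, then some triple is bad if and only if (c) or (d) holds.*

*Proof.* Let $f$ be the 5-face and $g$ the 6-face.

*Sufficiency.* In case (c), mark two edges of $f\cap C$ and one of $g\cap C$, and let $R=\emptyset$. In case (d), let $R$ be the inside of the wedge. Mark its base, together with an edge of $f\cap C$ if the base has length two.

In all cases $w(R+f)=1$ and $w(R+g)=4$. By Lemma 4, in an extension $f$ would have charge $-3$ and $g$ would have charge at most 0. But the total must be 3.

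*Necessity.* We first note that $h\cap C$ is a path or is empty, for each $h\in\{f,g\}$. Otherwise a curve through $h$, joining two components of $h\cap C$, divides the other inner faces into two nonempty, mutually nonadjacent sets. One of them, $Q$, contains no big face. Then $p(Q+h)+p(F\setminus Q)=|h|+9$, whereas Lemma 3 gives at least $(|h|+2)+9$.

Let $M$ be bad. Take obstacles $A$ and $B$ for the layouts with $(q(f),q(g))=(3,0)$ and $(-3,6)$, respectively. By Lemma 9, $f\in A\setminus B$ and $g\in B\setminus A$. So $w(A)\le1$ and $w(B)\le4$. By Lemma 3 and (2),
$$5+6\le p(A\setminus B)+p(B\setminus A)\le w(A)+w(B)+6\le11.$$

Equality holds throughout. Thus, with $R=A\cap B$, we have $A=R+f$, $B=R+g$, $w(A)=1$ and $w(B)=4$. Moreover, every edge of $\partial R$ lies on $f$, lies on $g$, or is marked.

If $R=\emptyset$, then $f$ has two marked edges and $g$ has one, so (c) holds.

Otherwise, let a component $Q$ of $R$ have $x$ boundary edges on $f$, $y$ on $g$, and $z$ marked. Lemma 3 gives
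$$p(Q+f)=5-x+y+z\ge7,\qquad p(Q+g)=6+x-y+z\ge8,$$
so $z\ge2+|x-y|$. There are only three marked edges, so $Q=R$. Applying Lemma 3 to $F\setminus R$ and to $R+f+g$ gives
$$z\le x+y\le z+2.$$

The equation $w(A)=1$ reads $x-y=4-z-2m(\{f\})$. If $z=3$, then $f$ has no marked edge and $x=y+1$. If $z=2$, then $x=y$ and $f$ has a marked edge. In both cases $y\in\{1,2\}$. These are the numbers in (d).

Suppose that $F\setminus R$ is disconnected. Each of its components is adjacent to $R$, so there are two, one containing $f$ and one containing $g$. Their perimeters sum to $9+x+y-z\le11$, so they are $\{f\}$ and $\{g\}$. Then $f$ has $5-x\ge2$ edges on $C$ and $g$ has $6-y$, and (c) holds.

Suppose instead that $F\setminus R$ is connected. The complements of $A$ and $B$ are connected too. Otherwise, adding a component that avoids the outer face would lower $p(A)\le7$ to at most 3, or $p(B)\le10$ to at most 6, contrary to Lemma 3. By Lemma 10, $\partial R$ is a wedge on $C$, and (d) holds. ∎

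## 6. Three 5-faces

**Proposition 12.** *If $S(G)=\{5,5,5\}$, then some triple is bad if and only if (e) holds.*

*Proof of sufficiency.* Mark the three edges labelled $\bullet$, and suppose that the coloring extends. The cycle $D$ has charge 3, so its other six edges are positive.

A wedge as in (e2) has charge 0. Hence its $a+b+2$ side edges, directed clockwise around their 5-faces, have signs summing to $a+b$. Exactly one of them is negative, so the $f_i$-side has at least $a$ positive edges.

Thus each edge labelled $i$ supplies a positive edge of $f_i$. No edge is supplied twice, because the insides of different wedges are different components of the set of 4-faces inside $D$. So each 5-face has at least two positive edges, and hence has charge 3. The total is 9 instead of 3, a contradiction.

*Proof of necessity.* Let $M$ be bad. Throughout, $\{i,j,k\}=\{1,2,3\}$. Let $A_k$ be an inclusion-minimal obstacle for the layout that gives $f_k$ the value $-3$ and $f_i,f_j$ the value 3. Both $w$ and $q$ are additive over components, so $A_k$ is connected. By Lemma 9, $A_k$ omits $f_k$. It contains either one 5-face, with $w(A_k)\le1$, or two, with $w(A_k)\le4$.

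**Step 1: no set $A\subseteq F$ with exactly one 5-face has $w(A)\le1$.** Suppose that $A$ is such a set, with 5-face $f_k$. Then $p(A\setminus A_k)\ge5$, so (2) gives $p(A_k\setminus A)\le w(A_k)+2$. This is at most 3 if $A_k$ has one 5-face, and at most 6 if it has two. Both contradict Lemma 3.

Hence $A_k$ contains $f_i$ and $f_j$, and each 5-face has at most one marked edge. Also $\partial A_k$ contains a marked edge, because $w(A_k)\le4<p(A_k)$.

**Step 2: a tight inequality.** We use the three-set cut inequality (see [8, §6]), and prove it here because we need its equality case.

The *type* of a vertex $v$ of $G^*$ is the set $\{k:v\in A_k+t\}$. Let $V_I$ be the set of vertices of type $I$. An edge between types $I\ne J$ is counted $|I\triangle J|$ times in $\sum_kd(A_k+t)$. In $\sum_{|I|\text{ even}}d(V_I)$, it is counted once for each of $I,J$ that has even size, which is at most $|I\triangle J|$ times.

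Let $U=A_1\cup A_2\cup A_3$. Lemma 3 gives $p(U)\ge9$, so $d(V_\emptyset)=w(U)+3\ge6$. Also $f_k\in V_{\{i,j\}}\subseteq F$. Therefore
$$21\ \ge\ \sum_kd(A_k+t)\ \ge\ \sum_{|I|\text{ even}}d(V_I)\ \ge\ 6+5+5+5\ =\ 21.$$

Equality holds throughout. By Lemma 3 we obtain:

- $w(A_k)=4$ and $V_{\{i,j\}}=\{f_k\}$;
- $w(U)=3$, and $U$ is the inside of a 9-cycle $D$ containing $M$;
- every edge leaving a class $V_I$ with $|I|$ odd goes to a class $V_J$ with $|I\triangle J|=1$.

Put $R_k=V_{\{k\}}$, a set of 4-faces. By the last item, $\partial R_k$ consists of edges of $f_i$, edges of $f_j$ and unmarked edges of $D$. By the same item, every unmarked edge of $D$ lies on a 5-face or in some $\partial R_k$. From the types we read off
$$U\setminus A_k=\{f_k\}\cup R_i\cup R_j,\qquad U\setminus R_k=A_i\cup A_j.\tag{4}$$

**Step 3: each nonempty $R_k$ is the inside of a wedge.** Let a component $Q$ of $R_k$ have $x$ boundary edges on $f_i$, $y$ on $f_j$, and $z$ on $D$. By minimality, $A_k\setminus Q$ is not an obstacle. So (3) gives $4+x+y-z\ge6$, that is, $x+y-z\ge2$.

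Now let $x,y,z$ be the corresponding totals for all of $R_k$. Lemma 3 gives
$$8\le p(R_k+f_i+f_j)\le10-(x+y-z).$$
So $R_k$ has just one component, and $z=x+y-2$. Next, $7\le p(R_k+f_i)=3+2y$ gives $y\ge2$, and likewise $x\ge2$. Hence $(z,x,y)=(a+b,\,a+1,\,b+1)$ for some $a,b\ge1$.

By (4), $U\setminus R_k$ is connected, since $A_i$ and $A_j$ share $f_k$. The complement of $R_k+f_i$ consists of the outside of $D$, the set $A_i$, and the set $R_j$. It is connected, because $A_i$ and $R_j$ (if nonempty) are connected and have edges on $D$. The same holds for the complement of $R_k+f_j$. By Lemma 10, $\partial R_k$ is a wedge on $D$.

Label its base with $a$ letters $i$ followed by $b$ letters $j$, starting from the $f_i$-side. Label every other unmarked edge of $D$ by the index of its 5-face, and label the marked edges $\bullet$. Then (e2) holds.

**Step 4: each label $k$ occurs exactly twice.** Let $f_k$ have $u$ unmarked edges on $D$. In the sums below, which run over the wedges with a side on $f_k$, let $a$ count the base edges labelled $k$ and $b$ the other base edges.

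By (4), the set $B=U\setminus A_k$ has perimeter
$$5+\sum\bigl((a+b)+(b+1)-(a+1)\bigr)=5+2\sum b,$$
and it has $u+\sum(a+b)$ unmarked edges on $D$. So (3) gives
$$4=w(U\setminus B)=8-2\Bigl(u+\sum a\Bigr).$$
Thus $u+\sum a=2$.

**Step 5: the word.** Erase the inside of each wedge, and cut the wedge in two by a new edge from the common end of its sides to the base vertex where the label changes. The face $f_k$ together with the half-wedges along it is a connected set. The other faces inside $D$ also form a connected set, by (4) and the connectedness of $A_k$.

By (T2), the two edges labelled $k$ and the marked edge of $f_k$, if there is one, are consecutive on $D$. So the label $k$ occurs in a *block* $kk$, or in a *split block* $k{\bullet}k$ whose middle edge lies on $f_k$. This gives (e1).

Suppose that a split block is next to a further $\bullet$, say as $k{\bullet}k{\bullet}$. The third of these edges has both ends on $C$, so it lies on $C$, which has no chord. It lies on $f_k$, because a base has at least two consecutive unmarked edges. Relabel the four edges as $kk{\bullet}{\bullet}$. This preserves (e1) and (e2) and removes a split block. We may therefore assume that no split block is next to a $\bullet$.

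If no block is split, the three $\bullet$'s are distributed among the three gaps between blocks as $(1,1,1)$, $(0,1,2)$ or $(0,0,3)$. Up to symmetry, these are the first, second and fourth words.

If some block is split, the two gaps next to it are empty. If the third gap is nonempty, the other two blocks are not split, and we have the third word. If it is empty, all three blocks are split, and we have the fifth word. So (e) holds. ∎

Case (b) was settled at the start of Section 3, so Propositions 8, 11 and 12 complete the proof of Theorem 1.

## 7. The pictures

This section is not part of the proof. It translates (d) and (e) into the format of [2]: finitely many pictures, in which vertices may coincide and the remaining regions are filled with 4-faces.

Case (d) gives two pictures, the wedges with lengths $(3,2,1)$ and $(3,3,2)$. These are the lengths tabulated in [2, §3.2] for its pictures (d1) and (d2). The wedge $(2,y,y)$ arises from $(3,y+1,y)$ by identifying the first edge of the base with the first edge of the $f$-side.

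For (e), write $D=d_0\dots d_8$, where the $n$th letter of the word labels $d_{n-1}d_n$. At each place where two different digits meet, there may or may not be a wedge. A wedge with a shorter base is a degenerate form of one with a longer base. Up to symmetry, this gives the following boundaries of the 5-faces, where $*$ stands for an unspecified vertex.

| Word | Bases of wedges | $f_1$ | $f_2$ | $f_3$ |
|---|---|---|---|---|
| 1 | none | $d_0d_1d_2{*}{*}$ | $d_3d_4d_5{*}{*}$ | $d_6d_7d_8{*}{*}$ |
| 2 | none | $d_0d_1d_2{*}{*}$ | $d_2d_3d_4{*}{*}$ | $d_5d_6d_7{*}{*}$ |
| 2 | $d_0\dots d_4$ | $d_0{*}{*}u{*}$ | $u{*}{*}d_4{*}$ | $d_5d_6d_7{*}{*}$ |
| 3 | none | $d_0d_1d_2{*}{*}$ | $d_2d_3d_4d_5{*}$ | $d_5d_6d_7{*}{*}$ |
| 3 | $d_0\dots d_3$ | $d_0{*}{*}u{*}$ | $u{*}d_3d_4d_5$ | $d_5d_6d_7{*}{*}$ |
| 3 | $d_0\dots d_3,\ d_4\dots d_7$ | $d_0{*}{*}u{*}$ | $u{*}d_3d_4{*}$ | $u{*}{*}d_7{*}$ |
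| 4 | none | $d_0d_1d_2{*}{*}$ | $d_2d_3d_4{*}{*}$ | $d_4d_5d_6{*}{*}$ |
| 4 | $d_0\dots d_4$ | $d_0{*}{*}u{*}$ | $u{*}{*}d_4{*}$ | $d_4d_5d_6{*}{*}$ |
| 4 | $d_0\dots d_3,\ d_3\dots d_6$ | $d_0{*}{*}u{*}$ | $u{*}d_3{*}v$ | $v{*}{*}d_6{*}$ |
| 5 | none | $d_0d_1d_2d_3{*}$ | $d_3d_4d_5d_6{*}$ | $d_6d_7d_8d_0{*}$ |
| 5 | $d_2d_3d_4,\ d_5d_6d_7,\ d_8d_0d_1$ | $u{*}d_1d_2{*}$ | $u{*}d_4d_5{*}$ | $u{*}d_7d_8{*}$ |

The fifth word with one or two wedges is a degenerate form of the last row. With two wedges this is immediate. With one, say $f_1=d_0d_1d_2{*}u$ and $f_2=u{*}d_4d_5d_6$, the 5-cycle $ud_6d_7d_8d_0$ bounds $f_3$ by (1).

The five words are ordered to follow the cases (B1)–(B5) in the text of [2, §3.4], which lists twelve pictures, four of them in (B4). Pictures overlap once vertices may coincide, and Theorem 1 shows that the eleven above suffice. I worked from the arXiv text of [2] without its drawings, and have not matched the two lists drawing by drawing. Neither direction of Theorem 1 depends on such a match.

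## References

1. V. A. Aksenov, O. V. Borodin and A. N. Glebov, Continuation of a 3-coloring from a 7-face onto a plane graph without 3-cycles, *Sib. Èlektron. Mat. Izv.* 1 (2004), 117–128.
2. I. Choi, J. Ekstein, P. Holub and B. Lidický, 3-coloring triangle-free planar graphs with a precolored 9-cycle, *European J. Combin.* 68 (2018), 38–65. Statements and numbering refer to arXiv:1709.09428.
3. Z. Dvořák, D. Král' and R. Thomas, Three-coloring triangle-free graphs on surfaces IV. Bounding face sizes of 4-critical graphs, *J. Combin. Theory Ser. B* 150 (2021), 270–304; arXiv:1404.6356.
4. Z. Dvořák and B. Lidický, 3-coloring triangle-free planar graphs with a precolored 8-cycle, *J. Graph Theory* 80 (2015), 98–111; arXiv:1305.2467.
5. J. Gimbel and C. Thomassen, Coloring graphs with fixed genus and girth, *Trans. Amer. Math. Soc.* 349 (1997), 4555–4564.
6. H. Grötzsch, Ein Dreifarbensatz für dreikreisfreie Netze auf der Kugel, *Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe* 8 (1959), 109–120.
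7. S. L. Hakimi, On the degrees of the vertices of a directed graph, *J. Franklin Inst.* 279 (1965), 290–308.
8. L. Lovász, *Combinatorial Problems and Exercises*, 2nd ed., North-Holland, 1993.
9. W. T. Tutte, A contribution to the theory of chromatic polynomials, *Canad. J. Math.* 6 (1954), 80–91.
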